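# Lusztig cones and regions of linearity: a proof of the Carter–Marsh conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsh found the spanning vectors of the Lusztig cones in type $A$. Carter and Marsh conjectured that, after reparametrization, these vectors span exactly the simplicial regions of linearity of Lusztig's piecewise-linear map $R$. We prove this conjecture for all $A_n$. In every finite type, we determine all regions of linearity of $R$: they correspond to the faces of one explicit polyhedral cone. We also show in every finite type that each Lusztig cone gives a whole region, with explicit spanning vectors.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n\ge2$, with index set $I$, Cartan matrix $c_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and Coxeter number $h$. Put $N=\ell(w_0)=nh/2$ and $\mathbb N=\{0,1,\dots\}$. For a weight $\mu$, write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$ and $\mu=\mu^+-\mu^-$, with $\mu^\pm$ dominant of disjoint support. Put $\mu^*=-w_0\mu$ and $\alpha_{i^*}=\alpha_i^*$.

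For a reduced word $\mathbf i=(i_1,\dots,i_N)$ of $w_0$, put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k},\qquad \gamma_k=w_k\omega_{i_k}.$$
Let $k^+$ be the next position after $k$ carrying the letter $i_k$. Let $J$ be the set of the $N-n$ positions for which $k^+$ exists. Define
$$\sigma_k(a)=a_k+\sum_{p>k}c_{i_ki_p}a_p,\qquad m_k(a)=\sigma_{k^+}(a)-\sigma_k(a)=-a_k-a_{k^+}-\sum_{k<p<k^+}c_{i_ki_p}a_p .$$
The *Lusztig cone* is $C_{\mathbf i}=\{a\in\mathbb N^N: m_k(a)\ge0\text{ for }k\in J\}$.

Let $\varphi_{\mathbf i}$ and $\psi_{\mathbf i}$ be the Lusztig and string parametrizations of the canonical basis $B(\infty)$. Let $I=I_+\sqcup I_-$ be the bipartition of the Dynkin diagram. The words $\mathbf j=I_+I_-I_+\cdots$ and $\mathbf j'=I_-I_+I_-\cdots$, with $h$ blocks each, are reduced words of $w_0$. Lusztig's map $R=\varphi_{\mathbf j'}\varphi_{\mathbf j}^{-1}$ extends to a piecewise-linear map of $\mathbb R^N$.

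A *region* of linearity is a set $\{x:R(x)=L(x)\}$, with $L$ linear, that has nonempty interior. It is *simplicial* if it is cut out by $N-n$ linear inequalities, which turns out to be the least possible number. Two regions are *adjacent* if they share a facet.

### 1.2 Previous results

Marsh [M1, Theorem 3.8] gave explicit spanning vectors for the cones $C_{\mathbf i}$ in type $A$, after proving that they are simplicial. Bédard [B] treated quiver-compatible words in types $ADE$. Caldero, Marsh and Morier-Genoud [CMM] proved simpliciality and found generators in all finite types. They also identified $C_{\mathbf i}$ with the strings of a multiplicative family of dual canonical basis elements. Related linearity results are in [MR].

Put $S_{\mathbf i}=\varphi_{\mathbf j}\psi_{\mathbf i}^{-1}$. Carter and Marsh conjectured the following in type $A_n$ ([CM, Conjecture 4.1], [M2, Conjecture 1.1]):

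1. $S_{\mathbf i}(C_{\mathbf i})$ is the set of points of $\mathbb N^N$ in a simplicial region of $R$.
2. Every simplicial region arises in this way.
3. This gives an isomorphism from the braid-move graph on commutation classes of reduced words to the adjacency graph of simplicial regions.

They proved the case $A_4$ by explicit calculation [CM]. According to [M2], the regions of $R$ were known in types $A_1$–$A_5$, $B_2$, $C_3$, $D_4$ and $G_2$. I know of no general determination of the regions, and of no proof of (1), (2) or (3) for general $n$.

### 1.3 Results

Write elements of $\mathbb R[q^{\pm1}]^I$ as $y=\sum_i y_i(q)\omega_i=\sum_{i,r}y(i,r)q^r\omega_i$. We call $y_i(q)$ the $i$th *row* of $y$, and put $\operatorname{wt}y=y|_{q=1}$. Define
$$A_j=(q+q^{-1})\omega_j+\sum_{i\ne j}c_{ij}\omega_i,\qquad Ad=\sum_jd_j(q)A_j,\qquad T_jy=y-q\,y_j(q)A_j .$$

If $y(i,r)>0$, *firing* at $(i,r)$ replaces $y$ by $y-q^{r+1}A_i$. A *descendant* of a dominant integral weight $\lambda$ is the result of a finite sequence of firings starting at $\lambda$. It has a unique expression $y=\lambda-Ad$ with $\lambda$ constant and $d$ supported in degrees $r\ge1$. On vectors of this form define
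$$(y\,|\,y')=\sum_{i\in I,\ r\ge1}\kappa_i\,y(i,r)\,d'(i,r),$$
where the $\kappa_i>0$ satisfy $\kappa_ic_{ij}=\kappa_jc_{ji}$. This form is symmetric.

Let $M_i$ be the set of descendants of $\omega_i$. Let $\bar y$ be the restriction of $y$ to $I\times[1,h-1]$. Let $K_\pm$ be the convex cone generated by the $\bar y$ with $y\in M_i$ and $i\in I_\pm$. We show in §3 that each $M_i$ is finite and that, for descendants, $(y|y')$ depends only on $\bar y$ and $\bar y'$. For a face $F$ of $K_+$, put $F^\perp=\{v\in K_-:(F|v)=0\}$.

For $(i,r)\in\Omega=I\times[1,h]$, the letter $i$ occurs in block $r$ of exactly one of $\mathbf j,\mathbf j'$. So a pair of vectors $(x,x')$ indexed by these two words is an array $t\in\mathbb R^\Omega$. Put
$$\partial t(i,r)=t(i,r)-t(i,r+1)\qquad(1\le r\le h-1).$$
The kernel $Z$ of $\partial$ is spanned by the indicator functions $z_i$ of the rows. For $b\in B(\infty)$ put $t_b=(\varphi_{\mathbf j}b,\varphi_{\mathbf j'}b)$.

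**Theorem A (all regions, all finite types).** *The cones $K_+$ and $K_-$ are dual to each other. An array $t=(x,x')$ satisfies $x'=R(x)$ if and only if*
$$\partial t=u+v\quad\text{with } u\in K_+,\ v\in K_-,\ (u|v)=0 .$$
*The regions of $R$ correspond bijectively to the faces $F$ of $K_+$, through*
$$X_F=\{x:\partial(x,Rx)\in F+F^\perp\}.$$
*Two regions are adjacent if and only if one of their faces is a facet of the other.*

**Theorem B (Lusztig cones, all finite types).** *Fix $\mathbf i$ and put $g_k=T_{i_1}\cdots T_{i_k}\omega_{i_k}$.*

*(a) The monoid $C_{\mathbf i}$ is freely generated by the vectors $v^{(j)}$ for $j\in I$ and $v(\gamma_k)$ for $k\in J$, where*
$$v^{(j)}_p=\langle\omega_j,\beta_p^\vee\rangle,\qquad v(\gamma)_p=\min\big(\langle\gamma^+,\beta_p^\vee\rangle,\langle\gamma^-,\beta_p^\vee\rangle\big).$$

*(b) The map $a\mapsto t_{\psi_{\mathbf i}^{-1}(a)}$ is linear on $C_{\mathbf i}$. It sends $v^{(j)}$ to $z_j$, and it sends $v(\gamma_k)$ to the array*
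$$(i,r)\longmapsto(\gamma_k^-)_i+\sum_{s\ge r}g_k(i,s).$$

*(c) There is a simplicial region $X_{\mathbf i}$ with $S_{\mathbf i}(C_{\mathbf i})=X_{\mathbf i}\cap\mathbb N^N$. Its cone $F+F^\perp$ is generated by the $\bar g_k$, $k\in J$.*

**Theorem C (type $A_n$).** *The map $\mathbf i\mapsto X_{\mathbf i}$ induces an isomorphism from the braid-move graph on commutation classes onto the adjacency graph of all simplicial regions. Thus the whole Carter–Marsh conjecture holds for every $n$.*

Theorem B(a) puts the known generators of [M1, CMM] in closed form, and the linearity in B(b) is implicit in [CMM]. The new results are Theorem A, the general formula in B(b), Theorem B(c) and Theorem C. In type $A$, an algorithm for the vectors in B(b) was announced in [CM].

Some tools are borrowed. Firing comes from $q$-characters and Nakajima's monomial crystal [N2]. The complex in Lemma 1 is a version of Nakajima's complex for graded quiver varieties [N1]. The $T_j$ are a form of Chari's braid operators [Ch], used to compute $g$-vectors in [GHL]. The vector $\xi_k$ in Lemma 6 is modelled on cluster mutation.

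## 2. Results used

Let $*$ be Kashiwara's involution and put $f_i^*=*f_i*$. Regard each $B(\lambda)$ as a subset of $B(\infty)$.

**(F1)** [BZ2] The map $R$ is the tropicalization of the transition map between the factorizations along $\mathbf j$ and $\mathbf j'$ in the Langlands dual unipotent group. So $R$ is continuous and positively homogeneous on $\mathbb R^N$. By equivariance under conjugation by the torus, its graph is invariant under translation by $Z$.

**(F2)** [K, NZ] Take strings along an infinite word containing every letter infinitely often. Then $f_i^*$ adds $1$ to the string $a$ at the smallest position $k$ that maximizes $\sigma_k(a)$ among the positions with letter $i$. If the word begins with a reduced word of $w_0$, all coordinates after the $N$th vanish.

**(F3)** [MG; CMM, §5] There are Schützenberger bijections $\Phi_\lambda:B(\lambda)\to B(\lambda^*)$ with $\Phi_{\lambda^*}\Phi_\lambda=\mathrm{id}$. For every $\mathbf i$,
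$$\varphi_{\mathbf i}(\Phi_\lambda b)_k=\lambda_{i_k}-\sigma_k(\psi_{\mathbf i}b).$$

**(F4)** [Ca; CMM, §3.4] Let $b_k$ be the image under $*$ of the element of weight $\gamma_k$ in $B(\omega_{i_k})$. Explicitly,
$$b_k=(f_{i_1}^*)^{n_1}\cdots(f_{i_k}^*)^{n_k}1,\qquad n_p=\langle s_{i_{p+1}}\cdots s_{i_k}\omega_{i_k},\alpha_{i_p}^\vee\rangle.$$
For $m\in\mathbb N^N$, let $b(m)$ be the element with $\varphi_{\mathbf i}(b(m))_k=\sum_{l\ge k,\,i_l=i_k}m_l$. Up to a scalar, the dual canonical basis element of $b(m)$ is the product of the $m_k$th powers of those of the $b_k$. Strings are additive on products, by the quantum Leibniz rule (see [BZ1]). So the string of $b(m)$ in any direction is $\sum_km_k\psi(b_k)$.

**(F5)** (Premat; see [CMM]) We have $C_{\mathbf i}\subseteq\psi_{\mathbf i}(B(\infty))$.

**(F6)** The matrix $(2\delta_{ij}-c_{ij})$ is diagonalizable. Its eigenvalues are $2\cos(\pi e/h)$, where $e$ runs over the exponents, and $0<e<h$ [Bo]. In the preprojective algebra of a simply-laced Dynkin diagram, paths of length at least $h-1$ vanish [BBK].

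**(F7)** [LZ] Two subsets $S,S'$ of $[1,n+1]$ are *strongly separated* if all elements of $S\setminus S'$ precede all elements of $S'\setminus S$, or conversely. Label each chamber of a wiring diagram by the set of wires above it. This gives a bijection from commutation classes of reduced words of $w_0$ in type $A_n$ to inclusion-maximal families of pairwise strongly separated sets.

## 3. Descendants

Every finite type has a simply-laced unfolding with the same Coxeter number, in which each vertex over $i$ has $-c_{ij}$ neighbours over $j\neq i$ and none over $i$. We take $\kappa_i$ to be the number of vertices over $i$, and normalize $|\alpha_i|^2=2\kappa_i$.

**Lemma 1.** *Let $y=\lambda-Ad$ and $y'=\lambda'-Ad'$ be descendants. Then:*

*(a) $(y|y')\ge0$;*

*(b) $|\operatorname{wt}y|\le|\lambda|$;*

*(c) $d$ is supported in degrees $1\le r\le h-1$.*

*Proof.* A firing at $(i,r)$ unfolds to firings at all vertices over $i$. All three assertions are compatible with unfolding, so we may assume that $\mathfrak g$ is simply laced.

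We attach to $y$ vector spaces $W_i$ of dimension $\lambda_i$, in degree $0$, and $U_{i,r}$ of dimension $d(i,r)$, in degree $r$. We also construct maps $x_{ji}:U_{i,r}\to U_{j,r-1}$ for $j\sim i$, and $p:U_{i,1}\to W_i$, such that

- $\sum_{j\sim i}x_{ij}x_{ji}=0$ for every $i$;
- $p$ is injective, and $U_{i,r}\to\bigoplus_{j\sim i}U_{j,r-1}$ is injective for $r\ge2$.

The construction is by induction on the number of firings. If $y(i,0)=\lambda_i-d(i,1)>0$, enlarge $U_{i,1}$ by a line inside $W_i$. For $r\ge1$ we have
$$y(i,r)=\sum_{j\sim i}d(j,r)-d(i,r-1)-d(i,r+1).$$
If this is positive, the kernel of $\bigoplus_{j\sim i}U_{j,r}\to U_{i,r-1}$ strictly contains the image of $U_{i,r+1}$. Enlarge $U_{i,r+1}$ by a line inside this kernel. Both conditions persist.

Thus $U$ is a module over the preprojective algebra. Every nonzero vector of $U_{i,r}$ has nonzero image under some path of length $r-1$. Now (F6) gives (c).

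Construct $U',W'$ in the same way from $y'$. Write $\operatorname{Hom}_e$ for the maps of degree $e$, and consider
$$\bigoplus_i\operatorname{Hom}_{e+1}(U_i,U'_i)\to\bigoplus_{i\sim j}\operatorname{Hom}_e(U_i,U'_j)\oplus\bigoplus_i\big(\operatorname{Hom}_e(U_i,W'_i)\oplus\operatorname{Hom}_e(W_i,U'_i)\big)\to\bigoplus_i\operatorname{Hom}_{e-1}(U_i,U'_i).$$
The pairs $i\sim j$ are ordered. The first map is $\phi\mapsto(x'\phi-\phi x,\,p'\phi,\,0)$. The second sends $(\zeta,\pi,\iota)$ to the $I$-diagonal part of $x'\zeta+\zeta x+\iota p$. Their composite is zero.

If $\phi$ lies in the first kernel, its image is a graded $x'$-stable subspace killed by $p'$. Looking at its lowest degree shows that this subspace is zero. So the first map is injective. The transpose of the second map is $\chi\mapsto(\chi x'+x\chi,\,0,\,p\chi)$, which is injective for the same reason.

Hence the middle dimension is at least the sum of the two outer dimensions. For $e=0$ this is (a). Taking $y'=y$ and summing over $e$ gives
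$$2\sum_i\lambda_id_i(1)-\sum_{i,j}c_{ij}d_i(1)d_j(1)\ge0,$$
which is (b). ∎

By (b), the length of a firing sequence from $\omega_i$ is bounded. So $M_i$ is finite and the cones $K_\pm$ are polyhedral.

Let $\bar A:d\mapsto\overline{Ad}$ act on $\mathbb R^{I\times[1,h-1]}$, and let $E$ be its image. This operator is self-adjoint for the inner product weighted by $\kappa$. Therefore
$$(u\,|-\!\bar Ad)=\sum_{i,r}\kappa_iu(i,r)d(i,r)$$
is a well-defined nondegenerate symmetric form on $E$. By Lemma 1(c), descendants satisfy $\bar y=-\bar Ad\in E$ and $(y|y')=(\bar y|\bar y')$.

An element of $\ker\bar A$ is determined by its values at $r=1$. Each eigenvector $(x_i)$ in (F6) gives a kernel element $d(i,r)=x_i\sin(\pi er/h)$. Hence $\dim\ker\bar A=n$ and $\dim E=n(h-2)=2(N-n)$.

Give $(i,r)$ the sign $\pm(-1)^r$ when $i\in I_\pm$. The operator $\bar A$ reverses signs. So $E$ splits by support as $E_+\oplus E_-$, and both summands are isotropic. They are therefore dual spaces of dimension $N-n$. Firing preserves the sign of the support, so $K_\pm\subseteq E_\pm$.

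**Lemma 2.** *If $(j_1,\dots,j_l)$ is reduced, then $g=T_{j_1}\cdots T_{j_l}\omega_i$ lies in $M_i$. If $(j,j_1,\dots,j_l)$ is also reduced, then row $j$ of $g$ has nonnegative coefficients.*

*Proof.* Firing at $(j,r)$ changes row $j$ only in degrees $r$ and $r+2$. So all positive entries of row $j$ can be fired, with multiplicity, from the highest degree down. When the row is nonnegative, this sequence of firings is the operator $T_j$.

Suppose $g\in M_i$ has weight $\mu$ in the Weyl orbit of $\omega_i$, with $\mu_j\ge0$. Let $P\ge\mu_j$ be the sum of the positive entries in row $j$. Firing them gives weight $\mu-P\alpha_j$. Lemma 1(b) yields $2\kappa_jP(P-\mu_j)\le0$, so $P=\mu_j$. Thus row $j$ is nonnegative and $T_jg\in M_i$.

Since $\operatorname{wt}T_jg=s_j\operatorname{wt}g$, and reducedness gives $\mu_j\ge0$, both claims follow by induction on $l$. ∎

## 4. Proof of Theorem A

Continue $\mathbf j$ and $\mathbf j'$ periodically. The two strings of an element $b\in B(\infty)$ form an array $a(i,r)$ with $i\in I$ and $r\ge1$. Their functions $\sigma_k$ form an array $\sigma(i,r)$.

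Suppose that
$$a(i,r)=d(i,r)+d(i,r-1),\tag{1}$$
with $d$ finitely supported in degrees $r\ge1$. Such a $d$ is unique if it exists. For $y=\lambda-Ad$ and $r\ge1$, substitution gives
$$\sigma(i,r)=d(i,r-1)+d(i,r)+2\sum_{s>r}d(i,s)+\sum_{j\ne i}c_{ij}\sum_{s\ge r}d(j,s)=-\sum_{s\ge r}y(i,s).\tag{2}$$

**Proposition 3.** *For every $b\in B(\infty)$ there are $d$ satisfying (1) and a dominant $\lambda$ such that $y_b=\lambda-Ad$ is a sum of elements of $\bigcup_iM_i$ and $(y_b|y_b)=0$. The operator $f_i^*$ adds $1$ to $d(i,r_0)$, where $r_0\ge1$ is the smallest maximizer of $\sigma(i,\cdot)$.*

*Proof.* For $b=1$ take $y=0$. Assume the first assertion for $b$, with $y=y_b$, and consider $f_i^*b$.

If $r_0\ge2$, then $y(i,r_0-1)=\sigma(i,r_0)-\sigma(i,r_0-1)>0$. So some summand of $y$ is positive at $(i,r_0-1)$. If $r_0=1$, add a summand $\omega_i$; this changes neither $d$ nor $(y|y)$. In both cases, fire that summand at $(i,r_0-1)$.

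The new sum is $y'=y-q^{r_0}A_i$. The coefficient of $q^{r_0}A_i$ at $(i,r_0)$ is zero. So Lemma 1(a) gives
$$0\le(y'|y')=2\kappa_iy(i,r_0)=2\kappa_i\big(\sigma(i,r_0+1)-\sigma(i,r_0)\big)\le0 .$$
Hence $(y'|y')=0$, and $r_0+1$ also maximizes $\sigma(i,\cdot)$.

It follows that $r_0$ and $r_0+1$ are the smallest maximizers in their respective parity classes, that is, in the two words. By (F2), $f_i^*$ adds $1$ to both $a(i,r_0)$ and $a(i,r_0+1)$. In (1), this is the same as adding $1$ to $d(i,r_0)$. So we may take $y_{f_i^*b}=y'$. ∎

The vector $y_b$ is determined by $b$ up to its constant term. By (F3) and (2), for $b'\in B(\nu)$,
$$t_{\Phi_\nu b'}(i,r)=\nu_i+\sum_{s\ge r}y_{b'}(i,s),\qquad\text{and so}\qquad\partial t_{\Phi_\nu b'}=\bar y_{b'}.\tag{3}$$

Let $G\subset\mathbb R^\Omega$ be the graph of $R$, and put
$$\Gamma=\{u+v:u\in K_+,\ v\in K_-,\ (u|v)=0\}.$$
Every element of $B(\infty)$ has the form $\Phi_\nu b'$. So (3) and Proposition 3 give $\partial t_b\in\Gamma$ for all $b$. Since $\Gamma$ is a closed cone, translation, homogeneity and continuity (F1) give $\partial G\subseteq\Gamma$.

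Let $K_+^\vee\subseteq E_-$ be the dual cone of $K_+$. It contains $K_-$ by Lemma 1(a). Define $\Gamma'\supseteq\Gamma$ by replacing $K_-$ with $K_+^\vee$.

Choose a Euclidean structure on $E_+$, and use it to identify $E_-=E_+^*$ with $E_+$. Then $(u,v)\mapsto u-v$ is a homeomorphism $\Gamma'\to E_+\cong\mathbb R^{N-n}$. This is Moreau's decomposition: $u$ is recovered as the point of $K_+$ nearest to $u-v$.

By (F1), $\partial G\cong G/Z$ is closed and is also homeomorphic to $\mathbb R^{N-n}$. By invariance of domain it is open in $\Gamma'$. Since $\Gamma'$ is connected,
$$\partial G=\Gamma=\Gamma'.$$
Intersecting with $E_-$ gives $K_-=K_+^\vee$. Since $G+Z=G$, we also get $G=\partial^{-1}\Gamma$. This proves the first two assertions.

The set $\Gamma$ is the union of the cones $F+F^\perp$, each of dimension $N-n$. So $G$ is the union of the $N$-dimensional convex cones $P_F=\partial^{-1}(F+F^\perp)$. The projection to $x$ is injective on $P_F$, hence on its span. That span is therefore the graph of a linear map $L_F$.

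A face is the intersection of its span with the ambient cone. Thus $G\cap\operatorname{span}P_F=P_F$, which says that $X_F=\{x:Rx=L_Fx\}$. The finitely many sets $X_F$ cover $\mathbb R^N$, so there are no other regions. They are distinct because $F=\partial P_F\cap E_+$.

Finally, let $F\vee F'$ be the smallest face containing $F$ and $F'$. The intersection $X_F\cap X_{F'}$ corresponds to $(F\cap F')+(F\vee F')^\perp$. Its codimension is $\dim(F\vee F')-\dim(F\cap F')$. This equals $1$ exactly when one face is a facet of the other. ∎

**Example.** In type $A_2$ we have $R(a,b,c)=(b+c-p,\,p,\,a+b-p)$. The cones $K_\pm$ are rays. Theorem A says that $a-p\ge0$, $c-p\ge0$ and $(a-p)(c-p)=0$. This is Lusztig's rule $p=\min(a,c)$.

## 5. Proof of Theorem B

### Part (a)

Telescoping $w_p\alpha_i^\vee=w_{p-1}\alpha_i^\vee-c_{ii_p}\beta_p^\vee$ gives
$$\sum_{p>k}c_{ii_p}\beta_p^\vee=w_k\alpha_i^\vee+\alpha_{i^*}^\vee .$$
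Hence the vector $a_p=\langle\mu,\beta_p^\vee\rangle$ has $\sigma_k(a)=\mu_{i_k^*}$.

The vector $a_p=\max(0,\langle\gamma_l,\beta_p^\vee\rangle)$ vanishes for $p\le l$ and equals $\langle\gamma_l,\beta_p^\vee\rangle$ for $p>l$. The same identity gives $\sigma_k(a)=(\gamma_l)_{i_k^*}+[k\le l,\ i_k=i_l]$, where the bracket is an indicator.

Since $v(\gamma)_p=\langle\gamma^+,\beta_p^\vee\rangle-\max(0,\langle\gamma,\beta_p^\vee\rangle)$, we obtain
$$\sigma_k(v^{(j)})=\delta_{j,i_k^*},\qquad\sigma_k(v(\gamma_l))=(\gamma_l^-)_{i_k^*}-[k\le l,\ i_k=i_l].\tag{4}$$
Thus $m_k(v^{(j)})=0$ and $m_k(v(\gamma_l))=\delta_{kl}$. At the position where $\beta_p=\alpha_i$, the entry of $v^{(j)}$ is $\delta_{ij}$ and that of $v(\gamma_l)$ is $0$.

Our $N$ vectors therefore lie in $C_{\mathbf i}$, and they are dual to $N$ linear forms taking values in $\mathbb N$ on $C_{\mathbf i}$. This proves (a).

### Part (b)

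**Lemma 4.** *Up to a constant term, $y_{b(m)}=\sum_km_kg_k$.*

*Proof.* By (F4) and the linearity of (1), it suffices to treat $b_k$.

Suppose that row $j$ of $y_b$ is positive in degree $s$, nonnegative below $s$ and nonpositive above $s$. By (2), the smallest maximizer of $\sigma(j,\cdot)$ is $s+1$. By Proposition 3, $f_j^*$ then fires at $(j,s)$.

So if row $j$ is nonnegative with sum $e$, the operator $(f_j^*)^e$ fires it from the top down, and hence acts as $T_j$. Apply this to the expression for $b_k$ in (F4), starting from $y=\omega_{i_k}$ and using Lemma 2. ∎

Let $a\in C_{\mathbf i}$ and $b=\psi_{\mathbf i}^{-1}(a)$, which exists by (F5). Choose $\lambda$ with $b\in B(\lambda)$. By (F3), $\Phi_\lambda b=b(m)$, where $m_k=m_k(a)$ for $k\in J$ and $m_k=\lambda_{i_k}-\sigma_k(a)$ for $k\notin J$. Now (3) and Lemma 4 give
$$t_b(i,r)=\lambda_{i^*}+\sum_{k=1}^Nm_k\sum_{s\ge r}g_k(i,s).$$
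The right side is an affine function of $\lambda$, constant for all large $\lambda$. It is therefore constant. Substitute $\lambda_j=\sigma_{\mathrm{last}(j)}(a)$, where $\mathrm{last}(j)$ is the last position of the letter $j$. We get
$$t_b(i,r)=\sigma_{\mathrm{last}(i^*)}(a)+\sum_{k\in J}m_k(a)\sum_{s\ge r}g_k(i,s).\tag{5}$$
Together with (4), this proves (b).

### Part (c)

Define the sesquilinear pairing
$$\{y,Ad\}=\sum_i\kappa_i\,y_i(q)\,d_i(q^{-1}).$$
For $y'=\lambda'-Ad'$, the number $(y|y')$ is the constant term of $\{y,\lambda'-y'\}$.

For $z=Ad$ we have $\{y,A_j\}=\kappa_jy_j(q)$ and $\{A_j,z\}=\kappa_jz_j(q^{-1})$. It follows that
$$\{T_jy,T_jz\}-\{y,z\}=\kappa_jy_j(q)z_j(q^{-1})\big(-q-q^{-1}+(q+q^{-1})\big)=0.$$
Also $(T_jy)_j=-q^2y_j$ and $T_j^{-1}y=y-q^{-1}y_jA_j$.

Put $B_p=T_{i_1}\cdots T_{i_{p-1}}A_{i_p}$ and $g_p'=T_{i_1}\cdots T_{i_{p-1}}\omega_{i_p}$. Thus $g'_{k^+}=g_k$, and $g'_p=\omega_{i_p}$ at the first occurrence of a letter. We have
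$$g'_p-g_p=qB_p,\qquad\{y,B_p\}=\kappa_{i_p}\big(T_{i_{p-1}}^{-1}\cdots T_{i_1}^{-1}y\big)_{i_p}.\tag{6}$$

**Lemma 5.** *The constant term of $\{g_l,B_p\}$ is $\kappa_{i_p}$ if $p=l^+$, and is $0$ otherwise. Moreover, $(g_l|g_k)=0$ for all $k,l$.*

*Proof.* If $l\ge p$, then $\{g_l,B_p\}=\kappa_{i_p}(T_{i_p}\cdots T_{i_l}\omega_{i_l})_{i_p}$. This lies in $q^2\mathbb Z[q]$, since each $T_j$ preserves $\mathbb Z[q]^I$.

If $l<p$, then $\{g_l,B_p\}=\kappa_{i_p}(T_{i_{p-1}}^{-1}\cdots T_{i_{l+1}}^{-1}\omega_{i_l})_{i_p}$, which lies in $\mathbb Z[q^{-1}]$. Modulo $q^{-1}$, the operator $T_j^{-1}$ just deletes row $j$. This gives the stated constant term.

In both cases the coefficient of $q$ is zero. Since $\omega_{i_k}-g_k=\sum_{p\le k,\,i_p=i_k}qB_p$, we get $(g_l|g_k)=0$. ∎

**Lemma 6.** *For $k\in J$, the vector $\xi_k=qg'_k+q^{-1}g_{k^+}$ is a descendant, and $(g_l|\xi_k)=\kappa_{i_k}\delta_{kl}$. If $u=\sum_{l\in J}m_l\bar g_l$ has integer entries, then all $m_l$ are integers.*

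*Proof.* Put $i=i_k$ and $\eta=-\sum_{j\ne i}c_{ji}\omega_j$, a dominant weight. By Lemma 2, $g=T_{i_k}\cdots T_{i_{k^+}}\omega_i$ is a descendant of $\omega_i$. Its weight differs from $\omega_i$, so at least one firing occurs.

The first firing necessarily produces $q\eta-q^2\omega_i$. Adding $q^2\omega_i$ keeps all later firings legal. Dividing by $q$ then shows that $q\omega_i+q^{-1}g$ is a descendant of $\eta$.

Now apply $T_{i_{k-1}},\dots,T_{i_1}$ in turn. At each stage, Lemma 2 shows that the relevant row of both summands is nonnegative. So each operator acts as a sequence of firings, and $\xi_k$ is a descendant of $\eta$.

Put $\theta=T_{i_1}\cdots T_{i_{k-1}}\eta$. It is a linear combination of vectors $\omega_j$ and $g_p$, so $(g_l|\theta)=0$. From $\eta=q\omega_i+q^{-1}T_i\omega_i$ we get $\theta=qg'_k+q^{-1}g_k$. Hence $\theta-\xi_k=B_{k^+}$. Therefore $(g_l|\xi_k)$ is the constant term of $\{g_l,B_{k^+}\}$, which is $\kappa_{i_k}\delta_{kl}$ by Lemma 5.

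By Lemma 1(c), $B_{k^+}=\theta-\xi_k$ has the form $Ad$ with $d$ supported in $[1,h-1]$. So the constant term of $\{y,B_{k^+}\}$ depends only on $\bar y$. Extend $u$ by zero. Then $m_k$ is the constant term of $\kappa_{i_k}^{-1}\{u,B_{k^+}\}$, which is an integer by (6). ∎

Let $F$ be the smallest face of $K_+$ containing the $\bar g_k$ with $k\in J$ and $i_k\in I_+$. By Lemma 5, the remaining $\bar g_k$ with $k\in J$ lie in $F^\perp$. By Lemma 6, these $N-n$ vectors are linearly independent. They therefore form a basis of the span of $F+F^\perp$.

If $u=\sum m_k\bar g_k$ lies in $F+F^\perp$, then $\kappa_{i_k}m_k=(u|\bar\xi_k)\ge0$ by Lemma 1(a). Thus
$$F+F^\perp=\sum_{k\in J}\mathbb R_{\ge0}\,\bar g_k .$$
So $X_{\mathbf i}:=X_F$ is simplicial. By (5), it contains $S_{\mathbf i}(C_{\mathbf i})$.

Conversely, suppose $\varphi_{\mathbf j}(b)\in X_{\mathbf i}$. By Lemma 6, $\partial t_b=\sum_{k\in J}m_k\bar g_k$ with $m_k\in\mathbb N$. Put $m_k=0$ for $k\notin J$, and write $b=\Phi_\mu b'$.

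For large $\nu$ let $\tilde b=\Phi_\nu b(m)$. By (3) and Lemma 4, $t_{\tilde b}-t_b=\sum_i\rho_iz_i$ for some dominant integral weight $\rho$. By (3) again, $\tilde b=\Phi_{\mu+\rho}b'$.

Now (F3) shows that
$$m_k(\psi_{\mathbf i}\Phi_\lambda b'')=\varphi_{\mathbf i}(b'')_k-\varphi_{\mathbf i}(b'')_{k^+}\qquad(b''\in B(\lambda)),$$
which does not depend on $\lambda$. Applying this to $b'$ and to $b(m)$ gives $m_k(\psi_{\mathbf i}b)=m_k(\psi_{\mathbf i}\tilde b)=m_k\ge0$. Hence $\psi_{\mathbf i}b\in C_{\mathbf i}$. ∎

**Remark.** Each of $K_\pm$ has a pointed face, so both are pointed. Hence $X_F$ is simplicial exactly when $F$ and $F^\perp$ are simplicial.

One could instead call a region $X$ simplicial when $X\cap\mathbb R^N_{\ge0}$ is simplicial. That condition implies ours, since $X$ is the tangent cone of this intersection at $(1,\dots,1)$. It holds for every $X_{\mathbf i}$ by Theorem B. So Theorem C holds under either definition.

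## 6. Type $A$: proof of Theorem C

### 6.1 Paths

Now $h=n+1$ and $\kappa_i=1$. For $S\subseteq[1,h]$ define
$$f_S(x)=|S\,\triangle\,[1,x]|\quad(0\le x\le h),$$
and extend to $\mathbb Z$ by $f_S(x+h)=h-f_S(x)$. *Step $x$* goes from $x-1$ to $x$. For $1\le x\le h$, it goes down if $x\in S$ and up otherwise. Every integer path with steps $\pm1$ and $f(x+h)=h-f(x)$ is some $f_S$.

For $i\in[1,n]$, let $y_S(i,r)$ be $1$ if $f_S$ has a valley at $(i,r)$, be $-1$ if it has a peak there, and be $0$ otherwise. Then $y_{[1,k]}=\omega_k$ for $k\in I$, and firing turns a valley into a peak. Hence
$$M_k=\{y_S:|S|=k\}.$$
Comparing weights gives $g_k=y_S$ for the chamber label $S=w_k[1,i_k]$.

Call $S$ *trivial* if it is $[1,x]$ or $[x+1,h]$ for some $0\le x\le h$. Trivial sets label the unbounded chambers and have $\bar y_S=0$. For nontrivial $S$, the vector $\bar y_S$ records all the corners of $f_S$ in $[1,n]$, so it determines $S$. By (F7) and Theorem B(c), the nontrivial sets give distinct extreme rays of $K_\pm$.

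For two sets $S,S'$ put $D=f_{S'}-f_S$, so that $D(x+h)=-D(x)$. Say that they *cross once* if $\{x\in\mathbb Z/2h:D(x)>0\}$ is a cyclic interval, possibly empty. This set has at most $h$ elements. So sets that cross once satisfy:

> $(\star)$ If $D(x)>0$, $D(x')>0$ and $0\le x'-x\le h$, then $D>0$ on $[x,x']$.

A *dip of level $e>0$* is an interval $[a,b]$ on which $D=e$, with $D(a-1)>e$ and $D(b+1)>e$.

On steps $1,\dots,h$, the function $D$ rises at the elements of $S\setminus S'$ and falls at those of $S'\setminus S$. So $S,S'$ are strongly separated exactly when $D$ is cyclically unimodal on $\mathbb Z/2h$. Equivalently, they cross once and $D$ has no dip. In particular, a trivial set crosses every set once.

The *parity* of $S$ is that of $|S|$.

**Lemma 7.** *If $S,S'$ have opposite parity, then $(y_S|y_{S'})=(\chi-1)/2$, where $\chi$ is the number of sign changes of $D$ on $[0,h]$. In particular, the pairing vanishes exactly when $S$ and $S'$ cross once.*

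*Proof.* The values of $D$ are odd and $D(h)=-D(0)$, so $\chi$ is odd. If $S=[1,k]$, then $D$ is unimodal on $[0,h]$. So $\chi=1$ and both sides vanish.

Firing $y_S$ at $(i,r)$ changes the pairing by $y_{S'}(i,r+1)$. It changes the sign of $D$ only at $i$, and only if $f_{S'}(i)=r+1$. In that case $\chi$ changes by $2$, $-2$ or $0$, according as $f_{S'}$ has a valley, a peak or neither at $i$. Induction on the number of firings completes the proof. ∎

For a face $F$ of $K_+$, put $\mathcal C=\{S:\bar y_S\in F\cup F^\perp\}$. Each of $F,F^\perp$ is generated by the $\bar y_S$ that it contains, and each is the dual face of the other. So Lemma 7 gives:

> **(P)** A set belongs to $\mathcal C$ if and only if it crosses once every member of $\mathcal C$ of the opposite parity.

Conversely, a family satisfying (P) generates a pair of dual faces. Thus the families satisfying (P) index all regions of $R$ in type $A$.

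### 6.2 Every simplicial region comes from a reduced word

Assume that $F$ and $F^\perp$ are simplicial. We show that $\mathcal C$ is strongly separated.

**Step 1: any two members $S,S'$ of $\mathcal C$ cross once.**

By (P), we may assume that they are distinct, nontrivial and of the same parity. Suppose that $\{D>0\}$ has at least two components in $\mathbb Z/2h$, and let $H$ be one of them. The values of $D$ are even and its increments have size at most $2$. So $D$ vanishes at the points adjacent to $H$.

Exchange the two paths on $H\cup(H+h)$. This gives paths $f_U,f_{U'}$ of the same parity, with $U,U'\notin\{S,S'\}$. The number $y_S(i,r)$ is half the difference between the numbers of edges of $f_S$ joining $(i,r)$ to heights $r+1$ and $r-1$. The exchange preserves the multiset of edges, so
$$\bar y_U+\bar y_{U'}=\bar y_S+\bar y_{S'}.$$

By simpliciality, $\bar y_S$ and $\bar y_{S'}$ span a two-dimensional face of $K_\pm$. This face must contain $\bar y_U$ and $\bar y_{U'}$. It has only two extreme rays, so $U$ and $U'$ are trivial. Then $\bar y_S+\bar y_{S'}=0$, contradicting pointedness.

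Now fix $S\in\mathcal C$ and write $f=f_S$. For $U\in\mathcal C\setminus\{S\}$ of the same parity as $S$, put $D_U=f_U-f$. By Step 1, there are integers $z_1<z_2<z_1+h$ with
$$D_U(z_1-1)<0,\qquad D_U=0\text{ on }[z_1,z_2-1],\qquad D_U>0\text{ on }[z_2,z_1+h-1].$$
The other signs of $D_U$ follow from antiperiodicity. Call $[z_1,z_2]$ and its translates by multiples of $2h$ the *arcs* of $U$.

Steps $z_1$ and $z_2$ are down steps of $f$, because $D_U$ rises there. Call a down step $z$ of $f$ *free* if there is no arc with $z_1<z<z_2$.

**Step 2: a down step that is not free lies strictly inside an arc whose endpoints are both free.**

First, two arcs cannot interlace. Suppose that $[z_1,z_2]$ belongs to $U$ and $[z_3,z_4]$ belongs to $U'$, with $z_1<z_3<z_2<z_4$. Then $f_U-f_{U'}$ is positive at $z_3-1$, zero at $z_3$ and positive at $z_2$. Since $z_2-(z_3-1)<h$, this contradicts $(\star)$.

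Now take a longest arc containing the given step in its interior. If one of its endpoints were interior to another arc, that arc would contain it, since arcs do not interlace. This contradicts maximality.

**Step 3: a free step gives a neighbouring member of $\mathcal C$.**

Let $z$ be free. Define a $2h$-periodic function by $g=f+1$ on $[z,z+h-1]$ and $g=f-1$ on $[z-h,z-1]$. Since $z$ is a down step of $f$, we have $g=f_V$ for a set $V$ of parity opposite to $S$. We claim that $V\in\mathcal C$.

The set $V$ crosses $S$ once. Let $U\in\mathcal C\setminus\{S\}$ have the parity of $S$. Wherever $D_U\ne0$, the function $f_U-g$ has the sign of $D_U$. On $[z_1,z_2-1]$ it equals $f-g$.

The function $f-g$ passes from positive to negative only at steps congruent to $z$ modulo $2h$. As $z$ is free, no such step occurs within $[z_1,z_2-1]$. So $f_U-g$ changes sign exactly once on $[z_1-1,z_1+h-1]$. Thus $U$ and $V$ cross once, and (P) gives $V\in\mathcal C$.

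**Step 4: there are no dips.**

Suppose otherwise. Among all ordered pairs in $\mathcal C$, choose $S,S'$ and a dip $[a,b]$ of $D=f_{S'}-f_S$ of least level $e$. Use the notation above for this $S$.

Since $D>0$ on $[a-1,b+1]$, we have $b-a+2<h$. Also $D(b-h)=-e<D(a)$. So $D$ rises at some step in $(b-h,a]$, and this is a down step of $f$.

*Case 1: some step $z\in(b-h,a]$ is free.* The path $f_V$ of Step 3 equals $f+1$ on $[a,b]$ and is at most $f+1$ everywhere. So $f_{S'}-f_V$ equals $e-1$ on $[a,b]$ and is larger at $a-1$ and $b+1$. If $e>1$, this contradicts the minimality of $e$. If $e=1$, it contradicts $(\star)$.

*Case 2: no step in $(b-h,a]$ is free.* Apply Step 2 to a down step in this interval. We obtain an arc $[z_1,z_2]$ of some $U$, with $z_1\le b-h$ and $z_2>a$. Then $D_U$ is positive on the nonempty interval
$$[z_2,z_1+h-1]\subseteq[a+1,b-1],$$
and it is nonpositive at $a$ and $b$. So $f_{S'}-f_U=D-D_U$ is at least $e$ at $a$ and $b$, and is less than $e$ somewhere between them. By $(\star)$ it is positive on all of $[a,b]$. It therefore has a dip of level less than $e$, a contradiction.

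Thus $\mathcal C$ is strongly separated. By (F7), it is contained in the family of chamber labels of some word $\mathbf i$. Theorem B(c) gives $X_F\subseteq X_{\mathbf i}$. Both are regions, so they are equal.

### 6.3 The graph

The rays of the cone $F+F^\perp$ of $X_{\mathbf i}$ correspond to the labels of the bounded chambers of $\mathbf i$. By (F7) and §6.2, $\mathbf i\mapsto X_{\mathbf i}$ is therefore a bijection from commutation classes to simplicial regions.

Two such regions are adjacent exactly when their families of labels differ in one member. A braid move changes exactly one label, so it gives adjacent regions.

Conversely, suppose that the labels of $\mathbf i'$ are those of $\mathbf i$ with one set $S$ replaced. For wires $a,b$, let $Y_{ab}$ be the set of wires above their crossing in $\mathbf i$. Define $Y'_{ab}$ in the same way for $\mathbf i'$.

The set $Y=Y_{ab}$ is the only set disjoint from $\{a,b\}$ for which $Y$, $Y\cup\{a\}$, $Y\cup\{b\}$ and $Y\cup\{a,b\}$ are all labels. Indeed, if two such sets differed at a wire $c$, then the wires $a,b,c$ would cut out eight regions, whereas they cut out seven. Consequently $Y_{ab}=Y'_{ab}$ unless the crossing $ab$ is a vertex of the chamber $S$.

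The two families differ, so $Y_{ab}\ne Y'_{ab}$ for some $a,b$. Choose $c$ in the symmetric difference. The restrictions of the two diagrams to $a,b,c$ are then the two different diagrams on three wires. Hence $Y_{ac}\ne Y'_{ac}$ and $Y_{bc}\ne Y'_{bc}$ as well.

So all three crossings $ab$, $ac$, $bc$ are vertices of $S$. A wire contributes at most one side to a chamber, so $S$ is a triangle. After commutations, we may perform a braid move at $S$.

The resulting region meets $X_{\mathbf i}$ in the same facet as $X_{\mathbf i'}$ does. A facet lies in only two regions, so the resulting region is $X_{\mathbf i'}$. This proves Theorem C. ∎

### 6.4 Two examples

In type $A_3$, the nontrivial sets of even size are $13,14,23,24$, and $\bar y_{13}+\bar y_{24}=\bar y_{14}+\bar y_{23}$. They generate a cone over a square, which has ten faces. So $R$ has ten regions. Eight are simplicial, one for each commutation class.

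In type $B_2$, the cones $K_\pm$ are pointed and two-dimensional. There are four regions, all simplicial, but only two reduced words. So Theorem C, unlike Theorems A and B, does not extend to all finite types. I do not determine whether it extends to types $D$ and $E$.
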